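# Optimal autonomous stabilization of GHZ states with a Rydberg quantum cellular automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-unitary quantum cellular automaton (QCA) that holds a ring of $N$ qubits, for any even $N$, in a GHZ state with arbitrarily small infidelity $\varepsilon$. The rule acts on three sites, is uniform in space and time, and uses no ancillas. It can be engineered by multifrequency driving of a Rydberg array with alternating spacings. We prove that the steady state is unique and that the relaxation time is $O(N/\sqrt\varepsilon)$. We also prove that no bounded three-site Lindbladian improves on this scaling, unless $\varepsilon$ is exponentially small in $N$. Under dephasing at rate $\gamma$ the rule maintains an infidelity of order $(\gamma N^2)^{2/3}$, which is again optimal.

---

As arrays of qubits grow, it becomes attractive to control them with a few global fields. Quantum cellular automata are a natural framework for this [1], and pulsed QCA have recently produced GHZ states in a Rydberg processor [2]. A state prepared by pulses starts to decay once the pulses end. A steady state of the dynamics is instead restored after every error, without timing or measurement.

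Wintermantel *et al.* [3] proposed a Rydberg realization of unitary and non-unitary QCA. By numerical optimization they found a rule whose steady state has GHZ fidelity $\gtrsim0.99$ for $N=6$. Whether this scales is not obvious, because Ticozzi and Viola [4] showed that local Markovian dynamics cannot have an exact large GHZ state as its global attractor. Other Rydberg schemes treat three atoms [5]. The scalable scheme of Reiter, Reeb and Sørensen [6] has a preparation time growing as $\varepsilon^{-1/2}$, but it couples all qubits to common oscillators.

The closest local construction is due to Martin and Sarlette [7]. They use clock ancillas or qutrits to erase and rebuild the state at random times. The infidelity then includes the fraction of time spent rebuilding, so the recovery time grows at least as $1/\varepsilon$. They leave open whether the data qubits alone suffice for efficient stabilization (Remark 1 of Ref. [7]).

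In this letter we answer that question and determine the optimal scaling. We give an explicit qubit rule with relaxation time $O(N/\sqrt\varepsilon)$ and a matching lower bound. We also show that the original rule family of Ref. [3] reaches arbitrarily high fidelity at every even $N$. All results are analytical, and the proofs are in the Supplemental Material.

*Physical system:-* Consider a ring of $N\ge4$ atoms, with $N$ even, ground state $|0\rangle$ and Rydberg state $|1\rangle$. As in Ref. [3], one multifrequency field drives $|0\rangle\leftrightarrow|1\rangle$, and a second depumps $|1\rangle$ through a level of width $\Gamma$. We let the nearest-neighbor interaction alternate between $V_1$ and $V_2$, a geometry known to give directional facilitation [8].

If the left and right neighbors of atom $j$ are in states $\alpha,\beta\in\{0,1\}$, its transitions are shifted by $\alpha V_{j-1,j}+\beta V_{j,j+1}$. When $V_1$, $V_2$ and $|V_1-V_2|$ are large compared with $\Gamma$ and the couplings, each of the four shifts can be addressed by its own tone. The tones at $V_1$ and $V_2$ are interchanged between even and odd sites. The two approximations of Ref. [3], dropping off-resonant terms and eliminating the short-lived level, then give a Lindblad equation $\partial_t\rho=\mathcal L[\rho]$ with

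$$
H=\frac12\sum_{j,\alpha,\beta}\theta^{\alpha\beta}\,\mathrm P^\alpha_{j-1}X_j\mathrm P^\beta_{j+1},\qquad 
L_j=\sum_{\alpha,\beta}\sqrt{\tilde\phi^{\alpha\beta}}\;\mathrm P^\alpha_{j-1}\sigma^-_j\mathrm P^\beta_{j+1}. \tag{1}
$$

Here $\mathrm P^\alpha=|\alpha\rangle\langle\alpha|$ and $\sigma^-=|0\rangle\langle1|$. In Ref. [3] the parameters depend only on $\alpha+\beta$. Our constructions are analyzed within the effective model (1).

Define three operators on sites $(j-1,j,j+1)$:

$$
A_j=|000\rangle\langle010|,\qquad B_j=|100\rangle\langle110|,\qquad M_j=|111\rangle\langle101| .
$$

A *domain* is a maximal run of 1s bounded by 0s. These operators respectively annihilate a domain, shorten it, and close a gap between domains. In units where the strongest coupling is 1, our rule is $H=H_0+H_1$ with

$$
H_0=\sum_j(B_j+B_j^\dagger),\qquad H_1=g\sum_j(A_j+M_j+\mathrm{h.c.}),\qquad L_j=\sqrt\eta\,A_j+\sqrt\kappa\,B_j, \tag{2}
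$$

$$
\kappa=\eta/N,\qquad g=\lambda\kappa .
$$

The number $\lambda$ is a fixed constant, and $\eta$ sets the accuracy. In terms of Eq. (1), $\theta^{10}=2$, $\theta^{00}=\theta^{11}=2g$, $\tilde\phi^{00}=\eta$ and $\tilde\phi^{10}=\kappa$, with all other parameters zero.

*Domain dynamics:-* Let $\nu=(-1)^{N/2}$. The target and its phase-flipped partner are

$$
|G\rangle=\frac{|0\rangle^{\otimes N}+\nu|1\rangle^{\otimes N}}{\sqrt2},\qquad |\bar G\rangle=\frac{|0\rangle^{\otimes N}-\nu|1\rangle^{\otimes N}}{\sqrt2}.
$$

No local observable distinguishes them, but a domain wall that travels around the ring can.

Let $|n\rangle$, for $1\le n\le N-1$, be the uniform superposition of all configurations with one domain of length $n$. On these states $H_0$ is a hopping Hamiltonian with the zero mode $z=\sqrt{2/N}\sum_n\sin(\pi n/2)|n\rangle$. The weak drive couples the two GHZ states to the ends of this chain:

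$$
y\equiv H_1|G\rangle=g\sqrt{\tfrac N2}\big(|1\rangle+\nu|N-1\rangle\big),\qquad 
\bar y\equiv H_1|\bar G\rangle=g\sqrt{\tfrac N2}\big(|1\rangle-\nu|N-1\rangle\big). \tag{3}
$$

It follows that

$$
\langle z|y\rangle=0,\qquad \langle z|\bar y\rangle=2g. \tag{4}
$$

Thus $|\bar G\rangle$ is excited resonantly and then recycled by the jumps. The target couples only to modes detuned by $\gtrsim1/N$, and acquires an admixture of weight $\sim(gN)^2$. Phase-selective excitation is also the principle of Refs. [5,6]. Here it comes from interference in a zero mode, as used for state transfer through spin chains [9].

*Steering to the GHZ state at every size:-* This picture ignores states with many domains and slow walls near the band edges. The following theorem covers the whole Hilbert space. Write $F=\langle G|\rho|G\rangle$, let $m$ count the domains (the adjacent pairs 01), and define

$$
\mathcal N=m+|\bar G\rangle\langle\bar G|,\qquad 1-|G\rangle\langle G|\le\mathcal N\le N/2 .
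$$

**Theorem 1.** *There are absolute constants $\lambda,\eta_0,c_1,c_2>0$ such that, for every even $N\ge4$, every $0<\eta\le\eta_0$ and every initial state, rule (2) satisfies*

$$
1-F(t)\le 3\langle\mathcal N\rangle_0\,e^{-c_1\eta t/N}+c_2\eta^2 . \tag{5}
$$

*The steady state is unique, and the mixing time in trace distance is $O(\eta^{-1}N\log N)$.*

Choosing $\eta=\sqrt{\varepsilon/c_2}$ gives a stationary infidelity of at most $\varepsilon$ and a relaxation time $O(N/\sqrt\varepsilon)$. The logarithm enters only for highly excited initial states. For $|0\rangle^{\otimes N}$, or for the target after any single-site error, $\langle\mathcal N\rangle_0\le1$.

The left-right asymmetry is what lets us control the dependence on $N$. The dependence on $\varepsilon$ is already available in the equidistant array.

**Proposition 2.** *Fix an even $N\ge4$. In the notation of Ref. [3], take the rule $[\theta^0,\theta^1,\theta^2,\tilde\phi^0,\tilde\phi^1,\tilde\phi^2]=[2\eta,2,2\eta,\eta,\eta,0]$. There are $c_N,C_N>0$ such that, for all sufficiently small $\eta>0$ and all initial states, $1-F(t)\le C_N(e^{-c_N\eta t}+\eta^2)$.*

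For $N=6$ we have $\nu=-1$, which is the relative sign found numerically in Ref. [3]. The sign reverses when $N$ is a multiple of four.

*A speed limit for all local rules:-* Light-cone arguments show that creating long-range entanglement takes a time proportional to $N$ [10]. Trade-offs between relaxation time and entanglement are known for exactly pure steady states [11]. We show that holding a GHZ state to accuracy $\varepsilon$ multiplies the light-cone time by $\varepsilon^{-1/2}$.

Call $\mathcal L=\sum_j\mathcal L_j$ *local with strength $\Lambda$* if each $\mathcal L_j$ is a time-independent Lindblad generator on sites $j-1,j,j+1$, and $\|\mathcal L_j^\dagger[O]\|\le\Lambda\|O\|$ for all operators $O$ on the ring. Translation invariance is not assumed. Rule (2) has $\Lambda=O(1)$. For $N\ge16$ put

$$
k=\lfloor N/16\rfloor,\qquad \tau=\frac{k}{8e^2\Lambda},\qquad \varepsilon_*=\varepsilon+e^{-k}.
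$$

**Theorem 3.** *Let $\mathcal L$ be local with strength $\Lambda$, and let it have a steady state with $F\ge1-\varepsilon$. Then*

$$
F(t)\le36\,\varepsilon_*\lceil t/\tau\rceil^2\quad\text{from }|\bar G\rangle,\qquad 
F(t)\le\tfrac12\big(1+6\sqrt{\varepsilon_*}\,\lceil t/\tau\rceil\big)^2\quad\text{from }|0\rangle^{\otimes N}. \tag{6}
$$

For small $\varepsilon\ge e^{-N/16}$, reaching $F=3/4$ from either state therefore takes a time $\Omega(N/\Lambda\sqrt\varepsilon)$. Rule (2) attains this up to a constant, and its worst-case mixing time is optimal up to $\log N$. Theorem 3 allows sites with extra levels, as in the qutrit architecture of Ref. [7]. It does not cover ancillas that are traced out before the fidelity is evaluated.

*Experimental feasibility:-* In the presence of noise, lowering $\eta$ reduces the intrinsic error but slows the correction of external errors. The best compromise can also be determined.

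**Theorem 4.** *(a) Theorem 1 remains valid, with different absolute constants, if any local Lindbladian of strength $\gamma\le\eta^3/N^2$ is added to rule (2). Hence, for $\gamma N^2$ below a fixed constant, the choice $\eta=(\gamma N^2)^{1/3}$ gives a stationary infidelity $O\big((\gamma N^2)^{2/3}\big)$.*

*(b) Let $\mathcal L[\rho]=\mathcal L_c[\rho]+\gamma\sum_j(Z_j\rho Z_j-\rho)$ be local with strength $\Lambda$, where $\mathcal L_c$ is any Lindbladian. The infidelity $\varepsilon$ of every steady state obeys*

$$
\varepsilon_*\ge\min\big\{1/196,\;(N\gamma\tau/84)^{2/3}\big\}.
$$

Since $\tau\propto N$, the two parts match in both $N$ and $\gamma$, apart from the exponentially small term in $\varepsilon_*$. For comparison, erasing and rebuilding at intervals $T$ gives errors proportional to $1/T$ and to $\gamma T$, whose sum is at best of order $\gamma^{1/2}$.

Part (a) includes Rydberg decay, dephasing and uncompensated three-site light shifts. The corrections neglected in Eq. (1) must be suppressed to the same level. Our constants are very conservative: the proof takes $\lambda=10^{-6}$ and gives $c_1=10^{-18}$. They establish the scaling and should not be used as laboratory parameters. In particular, we claim no speed advantage over Ref. [3] at $N=6$.

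To conclude, a uniform three-site rule on qubits stabilizes GHZ states of any even size, with the best scaling of speed and noise tolerance that locality allows. It remains to find sharp prefactors, for example by variational optimization of the three rates in Eq. (2), and to decide whether a mirror-symmetric rule has the same scaling with $N$.

---

# Supplemental Material

Sections I–III prove Theorem 1 by constructing an operator $W\approx\mathcal N$ whose expectation decays at a rate proportional to $\kappa$. Adding small cross terms to a Lyapunov function in this way is the method of hypocoercivity [12]. We fix

$$
\delta=10^{-3},\qquad c_0=\delta/4,\qquad\lambda=10^{-6},\qquad s=\lambda^2,\qquad 0<\eta\le\lambda .
$$

## I. DECAY OF A SINGLE DOMAIN

For a configuration with $m\ge1$, let $S$ be the set of sites at which a domain begins. These sites cut the ring into *cells*. A cell of length $d+1$ contains $1^n0^{d+1-n}$ with $1\le n\le d\le N-1$. The sector with a given $S$ is therefore a tensor product of spaces $\mathbb C^d$, one for each cell.

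Both $H_0$ and $B_j$ preserve $S$. In each cell $H_0$ acts as $h=\sum_{n<d}(|n\rangle\langle n+1|+\mathrm{h.c.})$. Kets with labels outside $1,\dots,d$ are zero. Define

$$
p_n=|n\rangle\langle n|-\tfrac12\big(|n-1\rangle\langle n+1|+\mathrm{h.c.}\big),\qquad T=1-\sum_{n=1}^dp_n ,
$$

so that $p_1=|1\rangle\langle1|$ and $p_d=|d\rangle\langle d|$. Let $\mathsf e$ project on the *edge*, meaning $n\le3$ or $n\ge d-2$.

For $g=0$, and until its domain is annihilated, a cell evolves with the Heisenberg generator

$$
\mathcal K[O]=i[h,O]-\frac\eta2\{p_1,O\}+\kappa\sum_{n=2}^dO_{n-1,n-1}|n\rangle\langle n|-\frac\kappa2\{1-p_1,O\}.
$$

We use the operators

$$
q=\tfrac12h^2-1=T-\tfrac12(p_1+p_d),\qquad I_n=\tfrac i2\big(|n\rangle\langle n+1|-|n+1\rangle\langle n|\big),
$$

$$
K=\sum_{r=1}^da_r\sum_{n<r}I_n,\qquad a_r=\frac1N+\frac{100}{r^2}+\frac{100}{(d+1-r)^2},
$$

and set

$$
w=1+\delta(q+\eta K). \tag{S1}
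$$

We have $\|q\|\le1$ and $\|K\|\le\sum_ra_r\le330$, so $\|w-1\|\le3\delta/2$. Also, $w$ changes $n$ by at most 2.

**Lemma S1.** $\;\mathcal K[w]\le-0.67\,\eta\,p_1-\tfrac12\delta\kappa(1+N\mathsf e)$.

*Proof.* Direct multiplication gives $i[h,I_n]=p_n-p_{n+1}$. Hence

$$
i[h,K]=\sum_ra_r(p_1-p_r). \tag{S2}
$$

For any vector $\psi$, extended by zero beyond $d$, and any $n\ge2$,

$$
\frac{|\psi_{n-1}\psi_{n+1}|}{n^2}\le\frac{|\psi_{n-1}|^2}{2(n-1)^2}+\frac{(n-1)^2|\psi_{n+1}|^2}{2n^4}.
$$

Thus $\sum_nn^{-2}p_n$ is bounded below by a diagonal matrix. Its entries are $1/2$ for $n=1$, $1/8$ for $n=2$, and

$$
\frac12\Big[\frac1{n^2}-\frac{(n-2)^2}{(n-1)^4}\Big]\ge0\quad\text{for }n\ge3 .
$$

The entry at $n=3$ is $7/288>1/50$. Adding the mirror image of this bound gives

$$
\sum_ra_rp_r\ge(1-T)/N+2\mathsf e. \tag{S3}
$$

The diagonal of $K$ vanishes, and $\{p_1,K\}$ is supported on the edge. Equations (S2) and (S3) therefore give

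$$
\mathcal K[\eta K]\le330\eta\,p_1-\kappa(1-T)-2\eta\mathsf e+330\eta(\kappa+\eta\mathsf e).
$$

The operator $q$ commutes with $h$ and has a nonpositive diagonal, and $\{p_1,q\}$ is supported on the edge. Hence

$$
\mathcal K[q]\le-\kappa q-\tfrac12(\eta-\kappa)\{p_1,q\}\le-\kappa T+\eta\mathsf e .
$$

In the sum $T$ cancels. Since $330\eta\le1/2$,

$$
\mathcal K[q+\eta K]\le330\eta\,p_1-\tfrac12(\kappa+\eta\mathsf e).
$$

The lemma follows from $\mathcal K[1]=-\eta p_1$ and $\eta=N\kappa$. ∎

## II. DECAY OF MANY DOMAINS

On each sector $S$ define

$$
W_0=\sum_{\rm cells}w,\qquad \Pi=\sum_{\rm cells}p_1,\qquad \mathsf E=\sum_{\rm cells}\mathsf e,\qquad D=m+N\mathsf E .
$$

All four operators vanish on the two uniform configurations. Write $\|\psi\|_D^2=\langle\psi|D|\psi\rangle$. We have $\sum_jA_j^\dagger A_j=\Pi$, $\sum_jB_j^\dagger B_j=m-\Pi$ and $A_j^\dagger B_j=0$, so

$$
R\equiv\sum_jL_j^\dagger L_j=\eta\Pi+\kappa(m-\Pi)\le\kappa D. \tag{S4}
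$$

Let $\mathcal L_0$ be the generator of rule (2) without $H_1$.

**Lemma S2.** $\;\mathcal L_0^\dagger[W_0]\le-\tfrac12\eta\Pi-c_0\kappa D$.

*Proof.* Expanding the left side gives $\sum_{\rm cells}\mathcal K[w]$ and two further contributions.

(i) When $m\ge2$, the jump $A_j$ deletes a cell and lengthens the cell on its left, whose coordinate $n$ is unchanged. This contributes $\eta\,(w'-w)_{\rm left}\otimes p_1$, where $w'$ is the operator (S1) of the longer cell compressed to the old range of $n$. Since $\|w'-w\|\le3\delta$, these terms sum to at most $3\delta\eta\Pi$.

(ii) The two parts of $L_j$ give the cross terms $\sqrt{\eta\kappa}\,A_j^\dagger\mathrm P^0_{j-1}W_0\mathrm P^1_{j-1}B_j+\mathrm{h.c.}$ In each sector, only the off-diagonal part of $w$ in the cell containing $j-1$ survives between the projectors. Hence $\|\mathrm P^0_{j-1}W_0\mathrm P^1_{j-1}\|\le3\delta/2$. By the Cauchy–Schwarz inequality, the sum over $j$ has expectation at most

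$$
3\delta\sqrt{\eta\langle\Pi\rangle\,\kappa\langle m\rangle}\le\tfrac18\eta\langle\Pi\rangle+18\delta^2\kappa\langle m\rangle .
$$

Now apply Lemma S1, noting that $0.67-3\delta-\frac18>\frac12$ and $\frac\delta2-18\delta^2>c_0$. ∎

The drive is $H_1=g(Y+Y^\dagger)$, where $Y=\sum_j(A_j+M_j)$ lowers $m$ by one.

**Lemma S3.** $\;\|Y\psi\|\le2\|\psi\|_D$ *and* $\|[W_0,Y]\psi\|\le8\|\psi\|_D$.

*Proof.* Let $\mathsf E_j$ project on configurations in which a cell begins at $j$ and its coordinate lies in the edge. Define $\mathsf E_j'$ in the same way for a cell that ends at $j$. Then $\sum_j\mathsf E_j=\sum_j\mathsf E'_j=\mathsf E$, $A_j=A_j\mathsf E_j$ and $M_j=M_j\mathsf E'_j$.

Each of $A_j$ and $M_j$ maps distinct sectors to orthogonal sectors. It joins two cells, or deletes the only one, and leaves all other cells unchanged. Its commutator with $W_0$ therefore has at most three terms in each sector, and norm at most $3\max_d\|w\|\le4$.

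The operator $A_j$ requires $n=1$, the operator $M_j$ requires $n=d$, and $w$ changes $n$ by at most 2. Hence $[W_0,A_j]=[W_0,A_j]\mathsf E_j$ and $[W_0,M_j]=[W_0,M_j]\mathsf E_j'$. Both claims now follow from

$$
\sum_j\|\mathsf E_j\psi\|\le\sqrt{N\langle\psi|\mathsf E|\psi\rangle}\le\|\psi\|_D
$$

and the same bound for $\mathsf E'_j$. ∎

## III. SELECTION OF THE GHZ PHASE (THEOREM 1)

**Correction vectors.** The translation-invariant one-domain states $|n\rangle$ of the main text form a copy of a cell with $d=N-1$. On this space $H_0$, $W_0$ and $D$ act as $h$, $w$ and $1+N\mathsf e$. The vector

$$
\chi=-g\sqrt{N/2}\,\sum_n\cos(\pi n/2)|n\rangle
$$

satisfies $h\chi=y$. Put $b=1-\delta$, so that $w=b+\frac\delta2h^2+\delta\eta K$, and define

$$
\xi=b\chi+\tfrac\delta2hy,\qquad \bar\xi=\tfrac\delta2h\bar y+isz .
$$

Since $hz=0$,

$$
h\xi=(w-\delta\eta K)y,\qquad h\bar\xi=(w-b-\delta\eta K)\bar y. \tag{S5}
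$$

The vectors $\chi$, $hy$ and $h\bar y$ are supported on even $n$, while $y$ and $\bar y$ are supported on odd $n$. With Eq. (4) this gives

$$
\langle y|\xi\rangle=\langle\bar y|\xi\rangle=\langle y|\bar\xi\rangle=0,\qquad\langle\bar y|\bar\xi\rangle=2isg. \tag{S6}
$$

A vector with entries bounded by $\mu/\sqrt N$ has $D$-norm at most $\sqrt7\mu$, because the edge has at most six sites. Using $g\sqrt N=\lambda\eta/\sqrt N$, we obtain

$$
\|\xi\|_D\le\eta,\qquad\|\bar\xi\|_D\le\eta+4s. \tag{S7}
$$

**The Lyapunov operator.** Set

$$
W_1=W_0+b|\bar G\rangle\langle\bar G|,\qquad W=W_1+\big(|\xi\rangle\langle G|+|\bar\xi\rangle\langle\bar G|+\mathrm{h.c.}\big)+16\eta^2 .
$$

Write a unit vector as $\psi=\alpha G+\beta\bar G+\varphi$, with $\varphi$ in the sectors $m\ge1$. Let $x=\|\psi\|_D=\|\varphi\|_D\ge\|\varphi\|$. Then

$$
\|\varphi\|^2+|\beta|^2\le\langle\mathcal N\rangle\le x^2+|\beta|^2 .
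$$

We have $|\langle W_1-\mathcal N\rangle|\le\frac32\delta\langle\mathcal N\rangle$. By Eq. (S7), the expectation of the bracket in $W$ is bounded in modulus by

$$
4\eta\|\varphi\|+8s|\beta|\|\varphi\|\le(\tfrac14+4s)\langle\mathcal N\rangle+16\eta^2 .
$$

Therefore

$$
\tfrac12\mathcal N\le W\le\tfrac32\mathcal N+32\eta^2. \tag{S8}
$$

We now bound $\langle\psi|\mathcal L^\dagger[W]|\psi\rangle$ in three parts.

**Part 1: $W_1$ without the drive.** Only the $A_j$ part of a jump can reach a uniform configuration, and that configuration is $|0\rangle^{\otimes N}$. Hence

$$
\mathcal L_0^\dagger\big[|\bar G\rangle\langle\bar G|\big]=\sum_jL_j^\dagger|\bar G\rangle\langle\bar G|L_j\le\tfrac12\eta\Pi .
$$

Lemma S2 then gives

$$
\langle\mathcal L_0^\dagger[W_1]\rangle\le-c_0\kappa x^2. \tag{S9}
$$

**Part 2: the drive acting on $W_1$.** The commutator $[H_1,W_1]$ has no matrix elements within $m=0$. Applying Lemma S3 to the $\varphi$–$\varphi$ term gives

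$$
\langle i[H_1,W_1]\rangle\le16gx^2-2\,\mathrm{Re}\big[i\langle\varphi|\alpha wy+\beta(w-b)\bar y\rangle\big]. \tag{S10}
$$

**Part 3: the correction terms.** Using $H|G\rangle=y$ and $R|G\rangle=0$,

$$
\mathcal L^\dagger\big[|\xi\rangle\langle G|\big]=i\big(h+gY+gY^\dagger\big)|\xi\rangle\langle G|-i|\xi\rangle\langle y|-\tfrac12R|\xi\rangle\langle G|+\sum_jL_j^\dagger|\xi\rangle\langle G|L_j .
$$

The terms containing $h$ and $Y$ have expectation $i\alpha\langle\varphi|h\xi\rangle+i\alpha\langle\alpha y+\beta\bar y|\xi\rangle$. By Lemma S3, Eq. (S4) and $\langle y|\psi\rangle=g\langle G|Y\psi\rangle$, the remaining four terms are bounded, in order, by

$$
2g|\alpha|x\|\xi\|,\qquad2gx^2\|\xi\|,\qquad\tfrac12\kappa|\alpha|x\|\xi\|_D,\qquad\kappa x^2\|\xi\| .
$$

Their sum is at most $2\kappa\|\xi\|_D\,x(|\alpha|+x)$. The same estimates hold for $|\bar\xi\rangle\langle\bar G|$, with the prefactor $\alpha$ replaced by $\beta$. Including Hermitian conjugates and using Eqs. (S6) and (S7), the correction terms contribute at most

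$$
2\,\mathrm{Re}\big[i\langle\varphi|\alpha h\xi+\beta h\bar\xi\rangle\big]-4sg|\beta|^2+4\kappa\eta\,x(1+x)+4\kappa(\eta+4s)\,x(|\beta|+x). \tag{S11}
$$

**Sum of the three parts.** By Eq. (S5), the real parts in Eqs. (S10) and (S11) cancel except for the terms containing $K$. The vectors $Ky$ and $K\bar y$ lie in the edge and have norm at most $330g\sqrt N$. Since $\langle\varphi|\mathsf E|\varphi\rangle\le x^2/N$, their overlaps with $\varphi$ are at most $330gx$. The uncancelled terms are thus at most $1320\,\delta\eta gx\le\kappa\eta x$. Altogether,

$$
\kappa^{-1}\langle\mathcal L^\dagger[W]\rangle\le-(c_0-16\lambda-16s-8\eta)x^2-4s\lambda|\beta|^2+16sx|\beta|+9\eta x .
$$

With $s=\lambda^2$ we have

$$
16sx|\beta|\le2\lambda^3|\beta|^2+32\lambda x^2,\qquad 9\eta x\le\tfrac14c_0x^2+81\eta^2/c_0,\qquad48\lambda+16s+8\eta<\tfrac12c_0 .
$$

Since $c_0/4>2\lambda^3$, we conclude that

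$$
\mathcal L^\dagger[W]\le\kappa\big(-2\lambda^3\mathcal N+81\eta^2/c_0\big). \tag{S12}
$$

**Conclusion.** Equations (S8) and (S12) give $\partial_t\langle W\rangle\le-\lambda^3\kappa\langle W\rangle+O(\kappa\eta^2)$, with an absolute implied constant. Integrating and using Eq. (S8) again gives

$$
\langle\mathcal N\rangle_t\le3\langle\mathcal N\rangle_0e^{-\lambda^3\kappa t}+c_2\eta^2 ,
$$

which implies Eq. (5).

Choose $\eta_0\le\lambda$ with $c_2\eta_0^2\le1/32$. At some time $t_*=O(\kappa^{-1}\log N)$, every evolved state has $1-F\le1/16$, and so lies within trace distance $1/4$ of $|G\rangle$. Any two evolved states are then within distance $1/2$. Every traceless Hermitian operator is a multiple of a difference of two orthogonal states, so $e^{t_*\mathcal L}$ contracts all trace distances by a factor of at least 2. This proves uniqueness and the mixing time. ∎

## IV. THE MIRROR-SYMMETRIC RULE (PROPOSITION 2)

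In this section constants may depend on $N$. The Hamiltonian is $H_s+\eta V$ and the jump operators are $\sqrt\eta\,\ell_j$, where

$$
H_s=\sum_jX_j(\mathrm P^1_{j-1}\mathrm P^0_{j+1}+\mathrm P^0_{j-1}\mathrm P^1_{j+1}),\qquad V=Y+Y^\dagger,\qquad\ell_j=\sigma_j^-(1-\mathrm P^1_{j-1}\mathrm P^1_{j+1}).
$$

On the states $|n\rangle$ we have $H_s=2h$. Hence $V|G\rangle=H_s\chi'$, where $\chi'=\chi/(2g)$ does not depend on $\eta$. Put $Q=1-|G\rangle\langle G|$ and $U=\exp[\eta(|G\rangle\langle\chi'|-|\chi'\rangle\langle G|)]$. Then

$$
U^\dagger(H_s+\eta V)U=H_s+\eta\,QVQ+O(\eta^2),\qquad U^\dagger\ell_jU=\ell_j+O(\eta).
$$

The rotated generator is $\mathcal L'=-i[H_s,\cdot\,]+\eta\mathcal M+O(\eta^2)$, where $\mathcal M$ has Hamiltonian $QVQ$ and jump operators $\ell_j$.

Let $\overline{\mathcal M}$ be the time average of $\mathcal M$ under $H_s$ [13]. Its Hamiltonian is the part of $QVQ$ that is block diagonal in the eigenspaces of $H_s$. Its jump operators are the Fourier components $\ell_j(\omega)$, which sum to $\ell_j$. All these operators annihilate $|G\rangle$. Hence $\overline{\mathcal M}^\dagger[Q]\le0$, and $Q_t=e^{t\overline{\mathcal M}^\dagger}[Q]$ decreases to a conserved operator $Q_\infty$ with $0\le Q_\infty\le Q$.

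Suppose $Q_\infty\ne0$. Its top eigenspace $\mathcal V$ is orthogonal to $|G\rangle$, and states supported on $\mathcal V$ remain there. Thus $\mathcal V$ is invariant under every $\ell_j$ and under the non-Hermitian Hamiltonian of $\overline{\mathcal M}$. This has three consequences.

1. Each $\ell_j$ lowers the number of 1s, so $\mathcal V$ contains a nonzero vector annihilated by all of them. The diagonal operator $\sum_j\ell_j^\dagger\ell_j$ vanishes only on the uniform configurations, so this vector is a multiple of $|\bar G\rangle$.
2. The non-Hermitian Hamiltonian maps $|\bar G\rangle$ to the zero-energy part of $V|\bar G\rangle$, which is $2z$ by Eq. (4). Hence $z\in\mathcal V$.
3. The vector $\ell_{N-1}\cdots\ell_1z\in\mathcal V$ is a nonzero multiple of $|0\rangle^{\otimes N}$.

The last vector is not orthogonal to $|G\rangle$, which is a contradiction. So $Q_t\to0$, and in finite dimension the convergence is exponential.

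The operator $\overline W=\int_0^\infty Q_t\,dt$ commutes with $H_s$, lies between two positive multiples of $Q$, and obeys $\overline{\mathcal M}^\dagger[\overline W]=-Q$. The operator $\mathcal M^\dagger[\overline W]+Q$ therefore has zero time average. It also annihilates $|G\rangle$, so it equals $-i[H_s,W']$ for some Hermitian $W'=QW'Q$.

For small $\eta$, the operator $W=\overline W+\eta W'$ still lies between two fixed positive multiples of $Q$, and

$$
\mathcal L'^\dagger[W]=-\eta Q+O(\eta^2).
$$

Because $W|G\rangle=0$, the diagonal element in $|G\rangle$ is $\eta\sum_j\|W^{1/2}U^\dagger\ell_jU|G\rangle\|^2=O(\eta^3)$. The off-diagonal block between $|G\rangle$ and its complement is $O(\eta^2)$, so it is bounded by $\frac\eta4Q+O(\eta^3)$. Hence $\mathcal L'^\dagger[W]\le-\frac\eta2Q+O(\eta^3)$.

Integration proves the claim in the rotated frame. The inequality $Q\le2UQU^\dagger+O(\eta^2)$ transfers it to the original frame. ∎

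## V. THE SPEED LIMIT (THEOREM 3)

Let $Z_j=1-2\mathrm P^0_j$, which also makes sense for sites with extra levels. Then $Z_j|G\rangle=-|\bar G\rangle$. Fix two antipodal sites $j,j'$ and a channel $\mathcal E=e^{t\mathcal L}$ with $t\le\tau$.

**Locality.** We first derive the form of the dissipative Lieb–Robinson bound [14] that we need. Let $O$ be $Z_j$, $Z_{j'}$ or $Z_jZ_{j'}$. Let $O^{(i)}(t)$ be its Heisenberg evolution under only those terms centered within distance $2i$ of its support. This operator is supported within distance $2i+1$.

Passing from $i-1$ to $i$ adds at most eight terms, and these annihilate $O^{(i-2)}$. Put $f_i=\|O^{(i)}-O^{(i-1)}\|$. Duhamel's formula and contractivity give $f_1\le2$, and $f_i(t)\le8\Lambda\int_0^tf_{i-1}$ for $i\ge2$. Since $8\Lambda t\le k/e^2$,

$$
\|\mathcal E^\dagger[O]-O^{(k)}\|\le2\sum_{i\ge k}\frac{(8\Lambda t)^i}{i!}\le2\sum_{i\ge k}e^{-i}\le4e^{-k}\equiv\mu. \tag{S13}
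$$

For $N\ge16$, the two regions of radius $2k+1$ around $j$ and $j'$ are disjoint and do not cover the ring. In particular $(Z_jZ_{j'})^{(k)}=Z_j^{(k)}Z_{j'}^{(k)}$.

**The channel almost commutes with a phase flip.** We use the distance $P=\sqrt{1-\mathcal F}$, where $\mathcal F$ is the squared Uhlmann fidelity. It is a metric, it does not increase under channels, and it bounds the trace distance from above [15]. Below, $G$ and $\bar G$ also denote the corresponding density matrices.

Comparing $G$ and $\mathcal E[G]$ with the steady state gives $P(\mathcal E[G],G)\le2\sqrt\varepsilon$. Hence

$$
\mathrm{Tr}\,Z_jZ_{j'}\mathcal E[G]\ge1-8\varepsilon,\qquad|\mathrm{Tr}\,Z_j\mathcal E[G]|\le4\sqrt\varepsilon .
$$

Let $u_0,u_1\in[-1,1]$ be the expectations of $Z_j^{(k)}$ in $|0\rangle^{\otimes N}$ and $|1\rangle^{\otimes N}$. Define $v_0,v_1$ in the same way for $Z_{j'}^{(k)}$. Cross terms between the two branches vanish because some site is untouched. Equation (S13) then gives

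$$
\tfrac12(|u_0|+|u_1|)\ge\tfrac12(u_0v_0+u_1v_1)\ge1-8\varepsilon-\mu,\qquad\tfrac12|u_0+u_1|\le4\sqrt\varepsilon+\mu .
$$

We may assume $\varepsilon_*<1/36$, since Eq. (S14) below is otherwise trivial. Then $4\sqrt\varepsilon+\mu<1-8\varepsilon-\mu$, so $u_0$ and $u_1$ have opposite signs. Therefore

$$
\big|\langle G|\mathcal E^\dagger[Z_j]\,Z_j|G\rangle\big|\ge\tfrac12|u_1-u_0|-\mu\ge1-8\varepsilon_* .
$$

Let $\mathsf V$ be a Stinespring isometry of $\mathcal E$. The left side is the overlap of the unit vectors $Z_j\mathsf V|G\rangle$ and $\mathsf VZ_j|G\rangle$, which purify $Z_j\mathcal E[G]Z_j$ and $\mathcal E[\bar G]$. These two states are thus within distance $4\sqrt{\varepsilon_*}$. The first is within $2\sqrt\varepsilon$ of $\bar G$, so $P(\mathcal E[\bar G],\bar G)\le6\sqrt{\varepsilon_*}$.

**Long times.** Divide an arbitrary time $t$ into $\lceil t/\tau\rceil$ equal steps. Contractivity and the triangle inequality give

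$$
P(e^{t\mathcal L}[\bar G],\bar G)\le6\sqrt{\varepsilon_*}\,\lceil t/\tau\rceil. \tag{S14}
$$

The first bound in Eq. (6) follows because $\langle G|\bar G\rangle=0$. For the second, note that $\sqrt{F(t)}$ is a seminorm of the initial vector, and that $|0\rangle^{\otimes N}=(|G\rangle+|\bar G\rangle)/\sqrt2$. ∎

## VI. NOISE (THEOREM 4)

**(a)** The adjoint of each added term can be written as $O\mapsto\sum c_{\Sigma\Sigma'}\,\Sigma O\Sigma'$. Here $\Sigma,\Sigma'$ run over the Pauli strings on three consecutive sites, and $|c_{\Sigma\Sigma'}|=O(\gamma)$.

Such a string maps configurations to configurations and changes $m$ by at most 2, so $\Sigma m\Sigma\le m+2$. By Eq. (S8), the operator $W$ of Sec. III obeys $0\le W\le2(m+1)$. The Cauchy–Schwarz inequality then gives $|\langle\Sigma W\Sigma'\rangle|\le2\langle m+3\rangle$.

The perturbation therefore adds at most $O(\gamma N)(\mathcal N+1)$ to the right side of Eq. (S12). By assumption $\gamma N\le\kappa\eta^2$. For $\eta$ below an absolute constant, Eq. (S12) keeps its form with different constants, and the rest of Sec. III is unchanged.

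**(b)** Assume $\gamma>0$ and $\varepsilon_*\le1/196$. Let $\rho$ be the steady state and put $\rho'=N^{-1}\sum_jZ_j\rho Z_j$. Then $P(\rho',\bar G)=\sqrt\varepsilon$. Stationarity reads $(N\gamma-\mathcal L_c)[\rho]=N\gamma\rho'$, so

$$
\rho=N\gamma\int_0^\infty e^{-N\gamma t}\,e^{t\mathcal L_c}[\rho']\,dt. \tag{S15}
$$

Expanding $e^{t\mathcal L}$ in the number of dephasing events gives a sum of completely positive maps. Its first term shows that $e^{-N\gamma t}e^{t\mathcal L_c}[\rho']\le e^{t\mathcal L}[\rho']$.

Let $t_1=\tau\lfloor1/(14\sqrt{\varepsilon_*})\rfloor\ge\tau/(28\sqrt{\varepsilon_*})$. For $0<t\le t_1$, Eq. (S14) gives

$$
P(e^{t\mathcal L}[\rho'],\bar G)\le7\sqrt{\varepsilon_*}\,\lceil t/\tau\rceil\le\tfrac12 ,
$$

and hence $\langle G|e^{t\mathcal L}[\rho']|G\rangle\le1/4$. If also $t\le1/(2N\gamma)$, the integrand of Eq. (S15) has weight at least $e^{-1/2}-\frac14>\frac13$ outside $|G\rangle$. Therefore

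$$
\varepsilon\ge\tfrac13\min\{N\gamma t_1,\tfrac12\}.
$$

Since $\varepsilon<1/6$, the minimum is $N\gamma t_1$. This gives $\varepsilon_*^{3/2}\ge N\gamma\tau/84$. ∎
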